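\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cstar}{\C^\times}
\newcommand{\To}{\Rightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The Four Class of a Bundle 2-Gerbe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Stevenson's two theorems on the class in
$H^4(M;\Z)$ of a bundle $2$-gerbe on $M$. The class of the bundle
$2$-gerbe of a principal $G$ bundle is the first Pontryagin class, and
a bundle $2$-gerbe is trivial exactly when its class is zero. Both
follow from one identity between the five faces of a $4$-simplex,
applied to one explicit $\cstar$ bundle with a product. We use neither
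$2$-descent, nor a cocycle formula for the Pontryagin class, nor the
classification of multiplicative gerbes.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Murray's bundle gerbes \cite{Mur} represent degree three integral
cohomology much as line bundles represent degree two. The next objects
in this sequence, bundle $2$-gerbes, were proposed by Carey, Murray and
Wang \cite{CMW} and developed by Stevenson \cite{Ste,Thesis}. Stevenson
attaches to a bundle $2$-gerbe $(Q,Y,X,M)$ a \emph{four class}
$c(Q)\in H^4(M;\Z)$ and establishes two main facts about it.

The first concerns the bundle $2$-gerbe of a principal bundle whose
structure group $G$ is compact, simple and simply connected. Its four
class is the transgression of the generator of $H^3(G;\Z)$, that is,
the first Pontryagin class \cite[Proposition 9.3]{Ste}. Stevenson
matches his cocycle with one found by Brylinski and McLaughlin, and
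then appeals to their theorem identifying its class \cite{BM}. A later
route, due to Carey, Johnson, Murray, Stevenson and Wang \cite{CJMSW}
and to Waldorf \cite{Wal10,Wal13}, passes through the classification of
multiplicative gerbes by the simplicial cohomology of $BG$.

The second fact is that $c(Q)=0$ if and only if $Q$ is trivial
\cite[Proposition 11.2]{Ste}. The argument in \cite{Ste} sets up a
$2$-category of descent data and glues local bundle gerbes, morphisms
and transformations in turn. It assumes that $Y\to X^{[2]}$ is a
fibration, and refers to \cite{Thesis} both for the compatibility
checks and for the general case. Later work relies on this result; see
\cite{Wal13} and \cite[Proposition 6.1.5]{Wal26}.

Here we obtain both facts from one construction. The local choices
which define a \v{C}ech cocycle $g$ for $c(Q)$ also define, by a single
formula, a candidate $L$ for a bundle gerbe on $X$. The failure of its
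product to be associative is $g$. If $g=1$ then $L$ is a bundle gerbe,
and composition in $Q$ makes it a trivialisation. Over one point of $M$
we can always arrange that $g=1$. A cochain describing $L$ then has
coboundary $g$ and restricts to a Dixmier--Douady cocycle on one fibre,
which is what transgression means. We keep the definitions of
\cite{Ste}, so the trivialisation is given by a bundle gerbe morphism
and not merely by a stable isomorphism. No fibration hypothesis arises,
and we assume no result of \cite{Ste} or \cite{Thesis}.

Several ingredients are borrowed. Our triangles and tetrahedra are
those of the nerve of a bicategory \cite{Dus}. Their use to extract a
$3$-cocycle goes back to Breen \cite{Bre} and appears in \cite{BM,Ste}.
When $g=1$, the bundle gerbe $L$ is what Stevenson's gluing produces
once it is unwound; it is an instance of the Grothendieck construction.
The computation of a transgression by relative \v{C}ech cochains
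follows Carey, Crowley and Murray \cite{CCM}, who work one degree
lower. The simplification lies in writing down $L$ globally and for
arbitrary $g$, so that it serves both theorems and every axiom can be
checked in a few lines.

Section~\ref{sec:review} recalls the definitions in the form of four
rules. Section~\ref{sec:class} proves the identity for a $4$-simplex
and defines the four class. Section~\ref{sec:L} constructs $L$. The two
theorems are proved in Sections~\ref{sec:p1} and~\ref{sec:trivial},
which are independent of each other.

\section{Review of Bundle 2-Gerbes}
\label{sec:review}

Throughout, $M$ is a paracompact manifold with smooth partitions of
unity, so that the exponential sequence gives
$\check H^p(M;\underline{\C}^\times)=H^{p+1}(M;\Z)$ for $p\geq1$. The
spaces $X$, $Y$ and $Z$ may be infinite dimensional. The maps we
construct are composites of structure maps and smooth sections, so they
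are smooth and we describe them pointwise.

A \emph{bundle gerbe} $(L,Z,X)$ is a surjection $Z\to X$ with local
sections together with a $\cstar$ bundle $L$ on $Z^{[2]}=Z\times_XZ$
and an associative product
$L_{(z',z'')}\otimes L_{(z,z')}\to L_{(z,z'')}$. It has smooth
identities $e_z\in L_{(z,z)}$ and smooth inverses. Given local sections
$z_\alpha$ of $Z$ and $\lambda_{\alpha\beta}$ of
$L_{(z_\alpha,z_\beta)}$, the equation
$\lambda_{\beta\gamma}\lambda_{\alpha\beta}
=h_{\alpha\beta\gamma}\lambda_{\alpha\gamma}$ defines a cocycle $h$
representing its \emph{Dixmier--Douady class} \cite{Mur}. A
\emph{morphism} of bundle gerbes on $X$ is a map of the surjections
covered by a product preserving map of $\cstar$ bundles. On each fibre
it is a functor between groupoids, and a \emph{transformation} of
morphisms is a smooth natural transformation.

A \emph{bundle $2$-gerbe} $(Q,Y,X,M)$ \cite[Definition 5.3]{Ste} has a
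surjection $\pi\colon X\to M$ with local sections, a bundle gerbe
$(Q,Y,X^{[2]})$, a product and an associator. We call a point of
$Y_{(x,x')}$ a $1$-arrow $y\colon x\to x'$, and a point of $Q_{(y,y')}$
a $2$-arrow $u\colon y\To y'$. The bundle gerbe product of $Q$ is
written $u'\cdot u$, and the identity $2$-arrow of $y$ is written $y$.
The product of the bundle $2$-gerbe smoothly assigns to
$y_1\colon x\to x'$ and $y_2\colon x'\to x''$ a $1$-arrow
$y_2y_1\colon x\to x''$, and to $u_r\colon y_r\To y_r'$ a $2$-arrow
$u_2\circ u_1\colon y_2y_1\To y_2'y_1'$. The associator is a smooth
family of $2$-arrows
\[
a=a(y_3,y_2,y_1)\colon (y_3y_2)y_1\To y_3(y_2y_1).
\]
We omit its arguments when sources and targets determine them. The
axioms are as follows.
\begin{enumerate}
\item[(R1)] Both $\cdot$ and $\circ$ are $\cstar$-equivariant in each
variable.
\item[(R2)] $(u_2'\circ u_1')\cdot(u_2\circ u_1)
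=(u_2'\cdot u_2)\circ(u_1'\cdot u_1)$.
\item[(R3)] $a\cdot((u_3\circ u_2)\circ u_1)
=(u_3\circ(u_2\circ u_1))\cdot a$.
\item[(R4)] $(y_4\circ a)\cdot a\cdot(a\circ y_1)=a\cdot a$ as
$2$-arrows $((y_4y_3)y_2)y_1\To y_4(y_3(y_2y_1))$.
\end{enumerate}
The first two say that the product is a morphism of bundle gerbes, the
third that $a$ is a transformation, and the last is the pentagon
identity.

\begin{definition}[{\cite[Definition 11.1]{Ste}}]
\label{def:trivial}
The bundle $2$-gerbe $Q$ is \emph{trivial} if there are a bundle gerbe
$(L,Z,X)$, a morphism $\eta$ of bundle gerbes on $X^{[2]}$ which over
$(x,x')$ takes $L|_{x'}\otimes Q|_{(x,x')}$ to $L|_x$, and a
transformation
\[
\theta\colon\eta(z,y_2y_1)\To\eta(\eta(z,y_2),y_1)
\]
satisfying the coherence condition $\delta(\theta)=a$.
\end{definition}

To spell this out, adjoin a new point $\infty$ to each fibre of $X$,
with no $1$-arrows leaving it. Let the $1$-arrows $x\to\infty$ be the
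points of $Z_x$, and let the $2$-arrows between them be the points of
$L$. Compose these with the arrows of $Q$ by means of $\eta$, and put
$a(z,y_2,y_1)=\theta^{-1}$. Then Definition~\ref{def:trivial} says
precisely that \emph{the rules} (R1)--(R4) \emph{also hold for arrows
ending at $\infty$}. In particular, $\delta(\theta)=a$ is (R4) with
$y_4=z$: four of the five sides of that pentagon come from $\theta$,
and the fifth is the associator of $Q$.

\section{The \v{C}ech Class of a Bundle 2-Gerbe}
\label{sec:class}

By an \emph{$n$-simplex} we mean points $x_0,\dots,x_n$ in one fibre of
$X$, together with $1$-arrows $y_{ij}\colon x_i\to x_j$ for $i<j$ and
$2$-arrows $u_{ijk}\colon y_{jk}y_{ij}\To y_{ik}$ for $i<j<k$. No
equations are imposed. Two $2$-arrows with the same source and target
differ by a unique scalar. Hence a $3$-simplex has a \emph{defect}
$\omega_{0123}\in\cstar$, defined by
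\begin{equation}
\label{eq:defect}
u_{023}\cdot(y_{23}\circ u_{012})\cdot a
=\omega_{0123}\;u_{013}\cdot(u_{123}\circ y_{01}).
\end{equation}

\begin{lemma}
\label{lem:five}
The defects of the five faces of a $4$-simplex satisfy
\[
\omega_{1234}\,\omega_{0234}^{-1}\,\omega_{0134}\,
\omega_{0124}^{-1}\,\omega_{0123}=1.
\]
If $Q$ is trivial, this also holds when $x_4=\infty$.
\end{lemma}

\begin{proof}
Each of the five bracketings of $y_{34}y_{23}y_{12}y_{01}$ has a
$2$-arrow to $y_{04}$:
\begin{align*}
T_1&=u_{014}\cdot(u_{124}\circ y_{01})
      \cdot((u_{234}\circ y_{12})\circ y_{01}),\\
T_2&=u_{014}\cdot(u_{134}\circ y_{01})
      \cdot((y_{34}\circ u_{123})\circ y_{01}),\\
T_3&=u_{034}\cdot(y_{34}\circ u_{013})
      \cdot(y_{34}\circ(u_{123}\circ y_{01})),\\
T_4&=u_{034}\cdot(y_{34}\circ u_{023})
      \cdot(y_{34}\circ(y_{23}\circ u_{012})),\\
T_5&=u_{024}\cdot(u_{234}\circ u_{012}).
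\end{align*}
By (R1)--(R3) and \eqref{eq:defect}, each side of the pentagon
contributes one defect:
\begin{gather*}
T_4\cdot(y_{34}\circ a)=\omega_{0123}T_3,\qquad
T_3\cdot a=\omega_{0134}T_2,\qquad
T_2\cdot(a\circ y_{01})=\omega_{1234}T_1,\\
T_4\cdot a=\omega_{0234}T_5,\qquad T_5\cdot a=\omega_{0124}T_1.
\end{gather*}
Composing $T_4$ with the two sides of (R4) now gives
$\omega_{0123}\omega_{0134}\omega_{1234}=\omega_{0234}\omega_{0124}$.
Only the four rules were used, so $x_4=\infty$ is allowed.
\end{proof}

In place of good covers we use a classical fact of \v{C}ech theory
(compare \cite[II.5.10]{God}).

\begin{lemma}
\label{lem:refine}
Let $\{U_i\}$ be an open cover of a paracompact Hausdorff space. Fix
$p$, and suppose that an open cover of each intersection
$U_{i_0\dots i_p}$ is given. Then there is a refinement
$V_\alpha\subset U_{i(\alpha)}$ such that each non-empty
$V_{\alpha_0\dots\alpha_p}$ lies in a member of the given cover of
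$U_{i(\alpha_0)\dots i(\alpha_p)}$.
\end{lemma}

\begin{proof}
We may assume $\{U_i\}$ locally finite. Take an open cover $\{W_i\}$
with $\overline{W_i}\subset U_i$. For each point $\alpha$ choose
$W_{i(\alpha)}\ni\alpha$. By local finiteness, $\alpha$ has an open
neighbourhood $V_\alpha\subset W_{i(\alpha)}$ which misses $W_i$
whenever $\alpha\notin U_i$, and which lies in a member of the cover of
$U_{i_0\dots i_p}$ whenever $\alpha\in U_{i_0\dots i_p}$. If
$V_{\alpha_0\dots\alpha_p}$ is non-empty then $V_{\alpha_0}$ meets
every $W_{i(\alpha_r)}$, so that
$\alpha_0\in U_{i(\alpha_0)\dots i(\alpha_p)}$. Thus $V_{\alpha_0}$
itself lies in a member of the required cover.
\end{proof}

So sections or logarithms which exist locally on the intersections of a
cover exist on the whole intersections after a refinement. Starting
with local sections of $X$ and refining twice, we obtain a cover
$\{U_i\}_{i\in I}$ of $M$ and smooth sections
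\[
s_i\colon U_i\to X,\qquad
\sigma_{ij}\colon s_i\to s_j\ \text{ on }U_{ij},\qquad
\rho_{ijk}\colon\sigma_{jk}\sigma_{ij}\To\sigma_{ik}\ \text{ on }U_{ijk}.
\]
We call these data a \emph{frame}. Repeated indices are allowed, and no
normalisation is imposed. Let $g_{ijkl}\colon U_{ijkl}\to\cstar$ be the
defect of the $3$-simplex which the frame defines on
$s_i,s_j,s_k,s_l$.

\begin{proposition}[\cite{Ste}]
\label{prop:class}
The cochain $g$ is a cocycle, and its class $c(Q)\in H^4(M;\Z)$ is
independent of the frame. If $c(Q)=0$, there is a frame with $g=1$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:five} says that $\delta g=1$. Given two frames, pass to
a common cover indexed by $I$. After refining it twice more, we can
choose the $\sigma$'s and $\rho$'s with mixed indices which join the two
frames into one frame, indexed by $I\sqcup I$. The two cocycles are the
restrictions of its cocycle along the two refinement maps
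$I\to I\sqcup I$, so they are cohomologous.

If $c(Q)=0$ then $g=\delta b$ after a refinement. By
\eqref{eq:defect}, replacing $\rho_{ijk}$ by $b_{ijk}\rho_{ijk}$
divides $g$ by $\delta b$.
\end{proof}

This is the four class of \cite[Section 7]{Ste}. There one chooses
$\cstar$ bundles $P_{ij}$ trivialising the bundle gerbes
$(s_i,s_j)^{-1}Q$, descends $P_{jk}\otimes P_{ik}^*\otimes P_{ij}$ to a
bundle $P_{ijk}$ on $U_{ijk}$, takes sections $\rho_{ijk}$ of it, and
defines $g$ by $\delta(\rho)\,g=a$. Refine the cover so that the
$\sigma_{ij}$ exist and each $\sigma_{ij}^{-1}P_{ij}$ has a section.
This section identifies the fibre of $P_{ij}$ at $y$ with
$Q_{(\sigma_{ij},y)}$. Evaluation at $(\sigma_{jk},\sigma_{ij})$ then
identifies $P_{ijk}$ with $Q_{(\sigma_{jk}\sigma_{ij},\sigma_{ik})}$.
So the $\rho_{ijk}$ complete a frame, and $\delta(\rho)\,g=a$ is
equation \eqref{eq:defect}.

\section{The Twisted Bundle Gerbe of a Frame}
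\label{sec:L}

Fix a frame, and evaluate its sections at the point of $M$ over which
we are working. Put
\begin{equation}
\label{eq:L}
Z_x=\coprod_{i\,:\,\pi(x)\in U_i}Y_{(x,s_i)},\qquad
L_{(z_i,z_j)}=Q_{(\sigma_{ij}z_i,\,z_j)},
\end{equation}
where $z_i$ denotes a point of the $i$th summand. Thus $Z$ is a
disjoint union of pullbacks of $Y$ to the open sets $\pi^{-1}(U_i)$.
Hence $Z\to X$ is a surjection with local sections, and $L$ is a
$\cstar$ bundle on $Z^{[2]}$. A point of $L$ is a $2$-simplex on
$x,s_i,s_j$ whose last edge is $\sigma_{ij}$.

For $\lambda\in L_{(z_i,z_j)}$ and $\lambda'\in L_{(z_j,z_k)}$ define
\begin{equation}
\label{eq:product}
\lambda'\bullet\lambda=\lambda'\cdot(\sigma_{jk}\circ\lambda)\cdot a
\cdot(\rho_{ijk}^{-1}\circ z_i)\ \in\ L_{(z_i,z_k)}.
\end{equation}
This is $\cstar$-equivariant in each variable. Any
$\mu\in L_{(z_i,z_k)}$ completes $\lambda$, $\lambda'$ and $\rho_{ijk}$
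to a $3$-simplex on $x,s_i,s_j,s_k$, and by \eqref{eq:defect} its
defect $\omega$ is given by
\begin{equation}
\label{eq:ratio}
\lambda'\bullet\lambda=\omega\,\mu.
\end{equation}

\begin{proposition}
\label{prop:L}
Suppose that $g=1$. Then $(L,Z,X)$ is a bundle gerbe. For a $2$-arrow
$u\colon z\To z'$ between points of the $i$th summand of $Z_x$, put
$\iota(u)=u\cdot e_z\in L_{(z,z')}$, where $e_z$ is the identity of
$L$. Then
\begin{equation}
\label{eq:iota}
\iota(u)\bullet\lambda=u\cdot\lambda,\qquad
\lambda'\bullet\iota(u)=\lambda'\cdot(\sigma_{ij}\circ u)
\end{equation}
for $\lambda\in L_{(z_j,z)}$ and $\lambda'\in L_{(z',z_j)}$. In
particular $\iota(u')\bullet\iota(u)=\iota(u'\cdot u)$.
\end{proposition}

\begin{proof}
Let $\lambda,\lambda',\lambda''$ be composable, over
$z_i,z_j,z_k,z_l$. Form the $4$-simplex on $x,s_i,s_j,s_k,s_l$ whose
face opposite $x$ comes from the frame, and which has
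\begin{gather*}
u_{012}=\lambda,\qquad u_{023}=\lambda',\qquad u_{034}=\lambda'',\\
u_{013}=\lambda'\bullet\lambda,\qquad
u_{024}=\lambda''\bullet\lambda',\qquad
u_{014}=\lambda''\bullet(\lambda'\bullet\lambda).
\end{gather*}
By \eqref{eq:ratio}, $\omega_{0123}=\omega_{0234}=\omega_{0134}=1$.
Lemma~\ref{lem:five} then gives $\omega_{0124}=g_{ijkl}$, that is,
\[
(\lambda''\bullet\lambda')\bullet\lambda
=g_{ijkl}\;\lambda''\bullet(\lambda'\bullet\lambda).
\]
So the product is associative when $g=1$. Finally, \eqref{eq:product}
and (R2) give
\[
(u\cdot e_z)\bullet\lambda=u\cdot(e_z\bullet\lambda),\qquad
\lambda'\bullet(u\cdot e_z)
=(\lambda'\cdot(\sigma_{ij}\circ u))\bullet e_z,
\]
which is \eqref{eq:iota}.
\end{proof}

\section{The First Pontryagin Class}
\label{sec:p1}

Let $G$ be a compact, simple, simply connected Lie group. It is
$2$-connected, and the standard generator of $H^3(G;\Z)=\Z$ is
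represented by a bi-invariant form $\nu$. Inversion acts by $-1$ on the
Lie algebra, so it pulls $\nu$ back to $-\nu$.

Let $\pi\colon P\to M$ be a principal $G$ bundle. We may treat each
component of $M$ separately, so let $M$ be connected. Fix $m_0\in M$,
and identify the fibre $F$ over it with $G$ by choosing a point of $F$.
The \emph{transgression} of $[\nu]$ is the class
$p_1\in H^4(M;\Z)=H^4(M,m_0;\Z)$ such that
\begin{equation}
\label{eq:transgression}
\pi^*p_1=\partial[\nu]\quad\text{in }H^4(P,F;\Z),
\end{equation}
where $\partial$ is the connecting homomorphism. This equation has at
most one solution. Indeed, in the Serre spectral sequence
$E_2^{p,q}=H^p(M,m_0;H^q(G;\Z))$ the groups $E_2^{2,1}$, $E_2^{1,2}$
and $E_2^{0,3}$ vanish, so $\pi^*$ is injective in degree four.
Following \cite{BM,Ste} we call $p_1$ the first Pontryagin class of
$P$. (For spin groups it is the class usually written $\frac12p_1$.)

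We recall the bundle $2$-gerbe $(\tilde Q,Y,P,M)$ of
\cite[Section 9]{Ste}. By left invariance, $\nu$ defines a form on each
fibre of $P$. A $1$-arrow $p\to p'$ is a piecewise smooth path from $p$
to $p'$ in their fibre. A $2$-arrow is a class $[\phi,w]$, where $\phi$
is a homotopy in the fibre with fixed end points and $w\in\cstar$. The
relation is
\[
[\phi,w]=\Bigl[\phi',\,w\exp\Bigl(2\pi i\int_{I^3}H^*\nu\Bigr)\Bigr]
\]
for any homotopy $H$ from $\phi$ to $\phi'$ relative to the boundary.
Both products concatenate homotopies and multiply scalars, and $a$ is
the usual reparametrisation, with scalar $1$. Rule (R1) is clear. In
each of (R2)--(R4), the two sides factor through one contractible
complex of dimension at most two, with the same boundary values. A
homotopy between them inside that complex pulls $\nu$ back to zero, so
these rules hold too.

Define $\tau\colon P^{[2]}\to G$ by $p'=p\,\tau(p,p')$. As a bundle
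gerbe on $P^{[2]}$, $\tilde Q$ is the pullback by $\tau$ of Murray's
tautological bundle gerbe on $G$, whose Dixmier--Douady class is
$[\nu]$ \cite{Mur,CMW}. (This fixes the orientation of $I^3$ above.) We
use nothing else about the bundle $2$-gerbe $\tilde Q$.

\begin{theorem}[\cite{BM,Ste}]
\label{thm:p1}
The four class $c(\tilde Q)\in H^4(M;\Z)$ is the transgression of
$[\nu]$, that is, the first Pontryagin class of $P$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:refine} there is a frame whose cocycle has a
logarithm, $g=\exp(2\pi i\hat g)$. Pick a set $U_0$ containing $m_0$
and delete $m_0$ from all the other $U_i$. The cocycle identity gives
$g_{0000}=1$, so we may take $\hat g_{0000}(m_0)=0$. Then $\delta\hat g$
is an integral cocycle which represents $c(\tilde Q)$ and vanishes at
$m_0$.

Form $Z$ and $L$ over $X=P$ as in Section~\ref{sec:L}. Using
Lemma~\ref{lem:refine} on $P$, choose a cover
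$V_\alpha\subset\pi^{-1}(U_{i(\alpha)})$, sections $z_\alpha$ of the
$i(\alpha)$th summand of $Z$, sections $\lambda_{\alpha\beta}$ of
$L_{(z_\alpha,z_\beta)}$, and functions $\hat h_{\alpha\beta\gamma}$
such that
\[
\lambda_{\beta\gamma}\bullet\lambda_{\alpha\beta}
=h_{\alpha\beta\gamma}\,\lambda_{\alpha\gamma},\qquad
h=\exp(2\pi i\hat h).
\]
By \eqref{eq:ratio}, $h_{\alpha\beta\gamma}(p)$ is the defect of the
$3$-simplex on $p,s_{i(\alpha)},s_{i(\beta)},s_{i(\gamma)}$. Applying
Lemma~\ref{lem:five} to the $4$-simplices with first vertex $p$, we get
\begin{equation}
\label{eq:dh}
\delta h=\pi^*g.
\end{equation}

Now restrict everything to the one point base $\{m_0\}$. There the
frame has a single index and $g=1$. By Proposition~\ref{prop:L},
$L|_F$ is a bundle gerbe, and $\iota$ identifies it with the
restriction of $\tilde Q$ to $F\times\{p_0\}$, where $p_0=s_0(m_0)$.
Since $\tau(p_0t,p_0)=t^{-1}$ for $t\in G$, its Dixmier--Douady class
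is $-[\nu]$. Thus the integral cocycle $\delta\hat h|_F$ represents
$-[\nu]$.

By \eqref{eq:dh}, the cochain $\kappa=\pi^*\hat g-\delta\hat h$ on $P$
is integer valued. Its restriction to $F$ is $-\delta\hat h|_F$, which
represents $[\nu]$, and $\delta\kappa=\pi^*\delta\hat g$. Hence
$\partial[\nu]=\pi^*c(\tilde Q)$ in $H^4(P,F;\Z)$. This is
\eqref{eq:transgression}.
\end{proof}

\section{Trivial Bundle 2-Gerbes}
\label{sec:trivial}

We return to an arbitrary bundle $2$-gerbe $(Q,Y,X,M)$.

\begin{theorem}[\cite{Ste,Thesis}]
\label{thm:trivial}
$Q$ is trivial if and only if $c(Q)=0$.
\end{theorem}

\begin{proof}
Suppose that $Q$ is trivial, and adjoin $\infty$ as in
Section~\ref{sec:review}. By Lemma~\ref{lem:refine} there is a frame
which admits sections $z_i\colon s_i\to\infty$ on $U_i$ and
$z_j\sigma_{ij}\To z_i$ on $U_{ij}$. Let $b_{ijk}$ be the defect of the
resulting $3$-simplex on $s_i,s_j,s_k,\infty$. Lemma~\ref{lem:five},
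applied to $s_i,s_j,s_k,s_l,\infty$, gives $(\delta b)\,g=1$. Hence
$c(Q)=0$.

Conversely suppose that $c(Q)=0$. Take a frame with $g=1$, and let
$(L,Z,X)$ be the bundle gerbe of Proposition~\ref{prop:L}. On
$1$-arrows put $\eta(z,y)=zy$, in the same summand of $Z$ as $z$. For
$\lambda\in L_{(z_i,z_j)}$ and $q\colon y\To y'$, let
$\eta(\lambda\otimes q)$ be
\[
\lambda*q=(\lambda\circ q)\cdot a^{-1}\colon\
\sigma_{ij}(z_iy)\To z_jy',
\]
which is a point of $L_{(z_iy,z_jy')}$. Define $\theta$ by
\[
\theta^{-1}=\iota\bigl(a(z,y_2,y_1)\bigr).
\]
We must verify (R1)--(R4) for arrows ending at $\infty$, where the two
products are $\bullet$ and $*$ and the associator is $\iota(a)$. Rule
(R1) is clear. In the rest of the proof, $a$ is always the associator
of $Q$.

\emph{Rule} (R2). Let also $\lambda'\in L_{(z_j,z_k)}$ and
$q'\colon y'\To y''$, and write $\sigma'=\sigma_{jk}$,
$\rho=\rho_{ijk}$ and $z=z_i$. Expand the left side below and move
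$\lambda\circ q$ past one associator by (R3). Then apply (R4), (R3) and
(R2) in $Q$, in this order:
\begin{align*}
&(\lambda'*q')\bullet(\lambda*q)\\
&\quad=(\lambda'\circ q')\cdot((\sigma'\circ\lambda)\circ q)\cdot
  a^{-1}\cdot(\sigma'\circ a^{-1})\cdot a\cdot(\rho^{-1}\circ(zy))\\
&\quad=(\lambda'\circ q')\cdot((\sigma'\circ\lambda)\circ q)\cdot
  (a\circ y)\cdot a^{-1}\cdot(\rho^{-1}\circ(zy))\\
&\quad=(\lambda'\circ q')\cdot((\sigma'\circ\lambda)\circ q)\cdot
  (a\circ y)\cdot((\rho^{-1}\circ z)\circ y)\cdot a^{-1}\\
&\quad=(\lambda'\bullet\lambda)*(q'\cdot q).
\end{align*}
So $\eta$ is a morphism of bundle gerbes.

\emph{Rule} (R3). Let $q_r\colon y_r\To y_r'$ for $r=1,2$. Apply
\eqref{eq:iota}, then (R3) and (R4) in $Q$, and then \eqref{eq:iota}
again:
\begin{align*}
\iota(a)\bullet((\lambda*q_2)*q_1)
&=a\cdot((\lambda\circ q_2)\circ q_1)\cdot(a^{-1}\circ y_1)\cdot a^{-1}\\
&=(\lambda\circ(q_2\circ q_1))\cdot a\cdot(a^{-1}\circ y_1)\cdot a^{-1}\\
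&=(\lambda\circ(q_2\circ q_1))\cdot a^{-1}\cdot(\sigma_{ij}\circ a)\\
&=(\lambda*(q_2\circ q_1))\bullet\iota(a).
\end{align*}
So $\theta$ is a transformation.

\emph{Rule} (R4). Being a morphism, $\eta$ preserves identities:
$e_z*y=e_{zy}$. Hence for $u\colon z\To z'$ and $q\colon y\To y'$ we
have
\[
\iota(u)*q=(u\circ q)\cdot(e_z*y)=\iota(u\circ q).
\]
Thus $\iota$ carries $\circ$ to $*$, and by Proposition~\ref{prop:L} it
carries $\cdot$ to $\bullet$. Applying $\iota$ to the pentagon identity
of $Q$ for $z,y_3,y_2,y_1$ gives
\[
(e_z*a)\bullet\iota(a)\bullet(\iota(a)*y_1)=\iota(a)\bullet\iota(a).
\]
This is the required pentagon. Therefore $(L,\eta,\theta)$ trivialises
$Q$.
\end{proof}

\end{document}
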